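\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rH}{\mathrm{H}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Simple comodule algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Skryabin, finite dimensional simple comodule algebras over a
weakly finite Hopf algebra are Frobenius. We show that over a general Hopf
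algebra with bijective antipode they need not be self-injective: they can have
any finite global dimension. Under a mild size condition, the split algebras
which admit a simple coaction of such a Hopf algebra are characterized in
terms of their bimodules. The criterion is met by every algebra of finite
global dimension for which each power of the Serre bimodule has cohomology in
a single degree. The path algebra of a connected acyclic quiver with at least
four vertices is proven to be a coideal subalgebra of a Hopf algebra precisely
if the quiver is not Dynkin, or it is a Dynkin quiver invariant under the
canonical involution. In particular, there are finite dimensional coideal
subalgebras without any non-zero left or right integral.
\end{abstract}
\maketitle

\section*{Introduction}

Every finite dimensional Hopf algebra is a Frobenius algebra, by the theorem
of Larson and Sweedler \cite{LS}. Whether the same holds for its coideal
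subalgebras was studied by Masuoka \cite{Mas} and Koppinen \cite{Kop}, and it
was settled by Skryabin in much greater generality. Recall that a Hopf algebra
$H$ is {\em weakly finite} if one-sided inverses of square matrices over $H$
are two-sided, and that an $H$-comodule algebra is {\em $H$-simple} if it has
no proper non-zero costable ideal. For weakly finite $H$, every finite
dimensional $H$-simple comodule algebra is Frobenius, and every finite
dimensional coideal subalgebra is $H$-simple
\cite[Theorems 4.2 and 6.1]{Sk:proj}.

For actions, in place of coactions, self-injectivity requires no assumption on
$H$: an $H$-semiprime right artinian module algebra is always quasi-Frobenius
\cite{Sk:artin}. For coactions it is known that, without weak finiteness,
relative Hopf modules need not be free \cite{NZ}, and $H$ need not be flat
over a finite dimensional Hopf subalgebra \cite{Sk:flat}. However, the
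subalgebras in these examples are Hopf algebras, hence Frobenius. So they
leave open whether the structure of a finite dimensional simple comodule
algebra, or of a coideal subalgebra, is restricted in the same way as in the
weakly finite case. This question underlies the theory of integrals in coideal
subalgebras, developed in \cite{CKS} and \cite{Kas}. In particular, Kasprzak
asks in \cite[Section 3]{Kas} whether the space of left or right integrals in
a finite dimensional coideal subalgebra can be zero, whether it can have
dimension greater than one, and whether the two dimensions can differ.
\bigskip

In this paper we show that simple comodule algebras need not be
self-injective, and we describe which algebras occur. The construction works
over any field and it yields Hopf algebras with bijective antipode.

Let $B$ be a finite dimensional algebra, with dual bimodule $D$. In Section
\ref{sec:chain} we consider sequences of $B$-bimodules $X_n$, projective on
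both sides, such that $D\ot_B X_n\cong X_{n+1}\ot_B D$. We call them `chains'.
A coaction on $B$ gives rise to a chain. Conversely, a chain equipped with
compatible two-sided bases, a `frame', determines a module over the universal
Hopf algebra $H(B)$ coacting on $B$. The strategy of detecting properties of a
universal Hopf algebra in an infinite dimensional module is the one followed
in \cite{Sk:flat}. In our situation $B$ carries no comultiplication, and the
module has to be built in a different way.

Section \ref{sec:frame} shows that frames exist as soon as the chain is large
enough, or `ample'. We first ask only that the bases span direct summands, and
then we absorb the complements one step at a time. This leads in Section
\ref{sec:simple} to a criterion for the existence of a simple coaction, which
makes no reference to Hopf algebras.

In Section \ref{sec:serre} ample chains are constructed in the derived
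category of bimodules. We assume there that $B$ has finite global dimension,
and that each derived tensor power of $D$ has cohomology in one degree only.

Section \ref{sec:appli} contains the applications. We determine all connected
acyclic quivers, with at least four vertices, whose path algebra is a coideal
subalgebra of some Hopf algebra. All three phenomena in Kasprzak's problem are
shown to occur for the counit of an $H$-simple coideal subalgebra of dimension
seven. Finally, we obtain $H$-simple coideal subalgebras of every finite
global dimension.

\medskip
{\bf Notations.}
We work over an arbitrary field $k$. Unadorned $\ot$, $\Hom$ and $\End$ are
taken over $k$. Comodules are right comodules, and a coaction is written as
$\rho(b)=b_0\ot b_1$, with summation understood. The antipode and the counit
of a Hopf algebra are denoted by $S$ and $\varepsilon$.

Throughout, $B$ is a non-zero finite dimensional algebra. Its modules and
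bimodules may be infinite dimensional. The bimodule $D:=\Hom(B,k)$ has the
actions $(a\varphi c)(b)=\varphi(cba)$. We fix a basis $\{e_i\}$ of $B$, with
dual basis $\{\varphi_i\}$. For all $a\in B$,
\[
\sum_i a\varphi_i\ot e_i=\sum_i\varphi_i\ot e_ia,
\qquad
\sum_i e_i\ot\varphi_i a=\sum_i ae_i\ot\varphi_i .
\]
The algebra $B$ is {\em split} if all of its simple modules have endomorphism
ring $k$. A {\em character} of $B$ is an algebra map $B\to k$.

\section{Chains of bimodules and the Hopf algebra $H(B)$}\label{sec:chain}

In this section coactions on $B$ are related to certain sequences of
$B$-bimodules.

\begin{definition}\label{def:chain}
A {\em chain} over $B$ is a sequence $X=(X_n)_{n\in\ZZ}$ of $B$-bimodules,
each projective both as a left and as a right module, together with bimodule
isomorphisms
\[
D\ot_B X_n\cong X_{n+1}\ot_B D .
\]
We identify these two bimodules, denote them by $Y_n$ (or $Y_n(X)$), and write
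their generating elements as $\varphi x$ and $x'\varphi$, for $x\in X_n$,
$x'\in X_{n+1}$ and $\varphi\in D$.

A chain is {\em ample} if every $X_n$ contains a sub-bimodule isomorphic to
$B\ot B$, which is a direct summand both as a left and as a right module.
\end{definition}

Direct sums of chains are chains. A chain with an ample direct summand is
ample.

\begin{definition}\label{def:frame}
A {\em frame} of a chain $X$ consists of a vector space $V$ and linear maps
$\theta_n:V\to X_n$ and $\psi_n:Y_n\to V$, for $n\in\ZZ$, such that the maps
\begin{equation}\label{eq:basis}
\begin{aligned}
V\ot B&\to X_n, & v\ot b&\mapsto\theta_n(v)b,\\
B\ot V&\to X_n, & b\ot v&\mapsto b\theta_n(v)
\end{aligned}
\end{equation}
are bijective and, for all $v\in V$ and $\varphi\in D$,
\begin{equation}\label{eq:frame}
\psi_n(\varphi\theta_n(v))=\varphi(1)v=\psi_n(\theta_{n+1}(v)\varphi).
\end{equation}
\end{definition}

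The following algebra is the Hopf envelope, with bijective antipode, of the
universal bialgebra coacting on $B$; see \cite{Tak}, \cite{Man}, \cite{Tam}
and \cite{Sch}. We need only its presentation. Let $H(B)$ be generated by the
entries of square matrices $t^r=(t^r_{ij})$ of size $\dim B$, indexed by
$r\in\ZZ$, subject to the following relations.
\begin{itemize}
\item For even $r$, the matrices $t^r$ and $t^{r+1}$ are mutually inverse. For
odd $r$, their transposes are mutually inverse.
\item The linear map $\rho_r:e_j\mapsto\sum_i e_i\ot t^r_{ij}$ is a unital
algebra map $B\to B\ot H(B)$ for even $r$, and $B\to B\ot H(B)\op$ for odd
$r$.
\end{itemize}

\begin{lemma}\label{lem:H(B)}
$H(B)$ is a Hopf algebra with bijective antipode, and $\rho_0$ makes $B$ an
$H(B)$-comodule algebra.
\end{lemma}

\begin{proof}
Put $\varepsilon(t^r_{ij})=\delta_{ij}$, $S(t^r_{ij})=t^{r+1}_{ij}$ and
\[
\Delta(t^r_{ij})=\sum_l t^r_{il}\ot t^r_{lj}\quad(r\text{ even}),\qquad
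\Delta(t^r_{ij})=\sum_l t^r_{lj}\ot t^r_{il}\quad(r\text{ odd}).
\]
As a matrix, $\Delta(t^r)$ is equal to $(t^r\ot1)(1\ot t^r)$ for even $r$, and
to $(1\ot t^r)(t^r\ot1)$ for odd $r$. For the transposes the two cases are
interchanged. So $\Delta$ respects the first family of relations. It respects
the second one since $(\id\ot\Delta)\rho_r=(\rho_r\ot\id)\rho_r$, up to a flip
of the last two factors if $r$ is odd. Clearly $\varepsilon$ respects the
relations as well. The anti-automorphism $S$ of the free algebra takes the
relations indexed by $r$ to those indexed by $r+1$, so it induces an
anti-automorphism of $H(B)$. The coalgebra and coaction axioms are immediate.
On the generators, the antipode axioms are the first family of relations.
\end{proof}

\begin{proposition}\label{prop:module}
For a frame $(V,\theta,\psi)$ of a chain, there is a left $H(B)$-action on $V$
such that $b\theta_0(v)=\theta_0(b_1v)b_0$, for all $b\in B$ and $v\in V$.
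\end{proposition}

\begin{proof}
Since the maps \eqref{eq:basis} are bijective, there are unique matrices $u^n$
and $w^n$ over $\End(V)$ for which
\begin{equation}\label{eq:uw}
e_j\theta_n(v)=\sum_i\theta_n(u^n_{ij}v)e_i,\qquad
\theta_n(v)e_j=\sum_i e_i\theta_n(w^n_{ij}v).
\end{equation}
Substituting these identities into each other, we see that $u^n$ and $w^n$ are
mutually inverse. Applying each of them twice gives
\[
e_je_l\theta_n(v)=\sum_{i,m}\theta_n(u^n_{ij}u^n_{ml}v)e_ie_m,\qquad
\theta_n(v)e_je_l=\sum_{i,m}e_ie_m\theta_n(w^n_{ml}w^n_{ij}v).
\]
Hence $e_j\mapsto\sum_i e_i\ot u^n_{ij}$ and
$e_j\mapsto\sum_i e_i\ot w^n_{ij}$ are unital algebra maps to $B\ot\End(V)$
and to $B\ot\End(V)\op$, respectively.

The maps \eqref{eq:basis} induce isomorphisms $D\ot V\cong Y_n\cong V\ot D$.
By \eqref{eq:frame}, any $y\in Y_n$ has the expansions
\[
y=\sum_j\varphi_j\,\theta_n(\psi_n(e_jy))
=\sum_j\theta_{n+1}(\psi_n(ye_j))\,\varphi_j .
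\]
By \eqref{eq:uw} and \eqref{eq:frame},
$\psi_n(e_j\theta_{n+1}(v)\varphi_i)=u^{n+1}_{ij}v$ and
$\psi_n(\varphi_i\theta_n(v)e_j)=w^n_{ij}v$. Therefore
\[
\theta_{n+1}(v)\varphi_i=\sum_j\varphi_j\theta_n(u^{n+1}_{ij}v),\qquad
\varphi_i\theta_n(v)=\sum_j\theta_{n+1}(w^n_{ij}v)\varphi_j .
\]
Substituting these into each other, we find that the transposes of $w^n$ and
$u^{n+1}$ are mutually inverse. Thus $t^{2n}\mapsto u^n$,
$t^{2n+1}\mapsto w^n$ defines an algebra map $H(B)\to\End(V)$. The stated
formula is the first identity in \eqref{eq:uw}, for $n=0$.
\end{proof}

In the opposite direction, any coaction yields at least one half of a chain.

\begin{proposition}\label{prop:coaction}
Let $H$ be a Hopf algebra and let $B$ be an $H$-comodule algebra. For $n\ge0$,
consider the bimodule $X_n:=H\ot B$ with the actions
\[
a(h\ot b)c=S^{2n}(a_1)h\ot a_0bc .
\]
\begin{itemize}
\item[(1)] $X_n$ is free on both sides, and $D\ot_BX_n\cong X_{n+1}\ot_BD$ as
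bimodules.
\item[(2)] If $S$ is bijective, then the same formula for all $n\in\ZZ$
defines a chain. If moreover $B$ is $H$-simple, then $X_n\ot_BT$ and
$T'\ot_BX_n$ are faithful modules, for any non-zero left module $T$ and any
non-zero right module $T'$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Clearly $X_n$ is a free right module. The left module map
$B\ot H\to X_n$, $a\ot h\mapsto S^{2n}(a_1)h\ot a_0$, has the inverse
$h\ot a\mapsto a_0\ot S^{2n+1}(a_1)h$. So we can identify both $D\ot_BX_n$ and
$X_{n+1}\ot_BD$ with $\Hom(B,H)$, sending $\varphi(h\ot1)$ and
$(h\ot1)\varphi$ to $\varphi(-)h$. On $f\in D\ot_BX_n$ and
$g\in X_{n+1}\ot_BD$, the actions become
\begin{align*}
(af)(b)&=f(ba), & (fc)(b)&=S^{2n+1}(c_1)f(c_0b),\\
(ag)(b)&=S^{2n+2}(a_1)g(ba_0), & (gc)(b)&=g(cb).
\end{align*}
Put $\gamma(f)(b):=(fb)(1)=S^{2n+1}(b_1)f(b_0)$. The map $\gamma$ is right
linear by its first form. It is left linear since
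\begin{align*}
(a\gamma(f))(b)&=S^{2n+2}(a_2)S^{2n+1}(a_1)S^{2n+1}(b_1)f(b_0a_0)\\
&=S^{2n+1}(b_1)f(b_0a)=\gamma(af)(b).
\end{align*}
Here the first equality uses that $S^{2n+1}$ is anti-multiplicative, and the
second one uses the antipode axiom. By the antipode axioms again, $\gamma$ has
the inverse $\gamma^{-1}(g)(b)=S^{2n+2}(b_1)g(b_0)$.

(2) If $S$ is bijective, the above computations are valid for all $n\in\ZZ$.
An element $a\in B$ acts on $X_n\ot_BT=H\ot T$ by $S^{2n}(a_1)\ot a_0$, and on
$T'\ot_BX_n\cong T'\ot H$ by $a_0\ot S^{2n+1}(a_1)$. Let $I\ne B$ be the
annihilator of $T$ or $T'$, respectively. In both cases, the annihilator of
the tensor product is the kernel of the comodule algebra map
$B\to(B/I)\ot H$ induced by $\rho$. This is a proper costable ideal, so it is
zero.
\end{proof}

\section{Construction of frames}\label{sec:frame}

Here we prove that an ample chain acquires a frame after adding copies of it.
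We will repeatedly use a standard observation.

\begin{lemma}\label{lem:split}
A map $f:P\to P'$ of projective right $B$-modules is a split monomorphism,
provided that $f\ot_BT$ is injective for every simple left module $T$.
\end{lemma}

\begin{proof}
Let $J$ be the radical of $B$. By assumption, the map of semisimple modules
$P/PJ\to P'/P'J$ is injective. Lift a retraction of it to $g:P'\to P$. The
image of $\id-gf$ lies in $PJ$. Since $J$ is nilpotent, $gf$ is invertible.
\end{proof}

The only restriction on $B$ in this section is that it contains an element of
the following kind.

\begin{definition}\label{def:adm}
An element $z\in B$ is {\em admissible} if $z\notin k1$, and the subspace
$k1+kz+kz^2$ contains no non-zero left ideal and no non-zero right ideal.
\end{definition}

\begin{example}\label{ex:adm}
Assume that $1=p_1+p_2+p_3+p_4$ for non-zero orthogonal idempotents $p_i$.
Then $z=p_1+p_2$ is admissible. Indeed, a one-sided ideal containing a
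non-zero element of $k1+kz$ contains $p_1$ or $p_3$, and these do not lie in
$k1+kz$. In particular, every $B$ is Morita equivalent to an algebra with an
admissible element.
\end{example}

For the rest of this section, fix an admissible element $z$. We say that a
subspace $U$ of a right module is {\em thin} if $y+y'z=0$, for $y,y'\in U$,
implies $y=y'=0$. Thin subspaces of left modules are defined symmetrically.
The subspace $k1$ of $B$ is thin, and a direct sum of thin subspaces is thin
in the direct sum of the modules. If both $y$ and $yz$ belong to a thin
subspace, then $y=0$. So a thin subspace contains no non-zero submodule.

\begin{lemma}\label{lem:thin}
Let $P$ be a projective right module and let $U$ be a thin subspace of
$P\ot_BD$. Put $W:=(P\ot_BD)/U$ and consider the right module map
\[
\kappa:P\to W\ot B,\qquad p\mapsto\sum_i[p\varphi_i]\ot e_i .
\]
\begin{itemize}
\item[(1)] $\kappa$ is a split monomorphism. Hence its cokernel $Q$ is
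projective.
\item[(2)] The map $W\to Q$, taking $w$ to the class of $w\ot1$, is injective
and its image is thin.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For a simple left module $T$, with dual right module $T^*$, consider
\[
P\ot_BT\to\Hom(T^*,P\ot_BD),\qquad
p\ot t\mapsto\Big(\xi\mapsto\sum_i\xi(e_it)\,p\varphi_i\Big).
\]
This map is injective and its values are right module maps. Indeed, for $P=B$
it takes $t\in T$ to $\xi\mapsto\xi(-\,t)$, and both properties pass to direct
sums and direct summands. An element of the kernel of $\kappa\ot_BT$
corresponds to a module map with image in $U$. Since $U$ contains no non-zero
submodule, $\kappa\ot_BT$ is injective. Now apply Lemma \ref{lem:split}.

(2) We have to show that $w\ot1+w'\ot z=\kappa(p)$ implies $w=w'=0$. Applying
$\varphi\in D$ to the second factor gives
\[
[p\varphi]=\varphi(1)w+\varphi(z)w'.
\]
If $\varphi$ vanishes on $1$, $z$ and $z^2$, then both $\varphi$ and
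$\varphi z$ vanish on $1$ and $z$. So $p\varphi$ and $(p\varphi)z$ lie in $U$,
whence $p\varphi=0$. Consider the right submodule
$\{\varphi\mid p\varphi=0\}$ of $D$. The common kernel of its elements is a
left ideal of $B$, which we have just seen to lie in $k1+kz+kz^2$. By
admissibility this left ideal is zero, that is, $p\varphi=0$ for all
$\varphi\in D$. Thus $\kappa(p)=0$. Since $1$ and $z$ are linearly
independent, $w=w'=0$.
\end{proof}

Admissibility is left-right symmetric, so Lemma \ref{lem:thin} has a mirror
image for left modules. Next we relax the notion of a frame.

\begin{definition}\label{def:partial}
A {\em partial frame} of a chain $X$ is a vector space $V$ with linear maps
$\theta_n:V\to X_n$, subject to the following conditions for all $n\in\ZZ$.
\begin{itemize}
\item[(a)] The maps \eqref{eq:basis} are split monomorphisms of right and left
modules, respectively.
\end{itemize}
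By (a), $Y_n$ has the left submodule $L_n:=D\theta_n(V)\cong D\ot V$ and the
right submodule $R_n:=\theta_{n+1}(V)D\cong V\ot D$.
\begin{itemize}
\item[(b)] The linear maps
\begin{align*}
\psi_n^L&:L_n\to V, & \varphi\theta_n(v)&\mapsto\varphi(1)v,\\
\psi_n^R&:R_n\to V, & \theta_{n+1}(v)\varphi&\mapsto\varphi(1)v
\end{align*}
agree on $L_n\cap R_n$.
\item[(c)] The image of $L_n$ is thin in the right module $Y_n/R_n$, and the
image of $R_n$ is thin in the left module $Y_n/L_n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:extend}
Let $A$ be an ample chain and let $(V,\theta)$ be a partial frame of a chain
$X$. There exist a direct sum $C$ of copies of $A$, and a partial frame
$(V^+,\theta^+)$ of $X\oplus C$, such that $V\subseteq V^+$, the map
$\theta^+_n$ extends $\theta_n$, and
\[
X_n\subseteq\theta^+_n(V^+)B\ \cap\ B\theta^+_n(V^+)
\qquad\text{for all }n\in\ZZ.
\]
\end{lemma}

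\begin{proof}
\underline{The space $V^+$.}
Put $W_n:=Y_n/(L_n+R_n)$ and $V^+:=V\oplus\bigoplus_nW_n$. By (b), we can
choose a linear map $\psi_n:Y_n\to V\oplus W_n$ whose first component extends
both $\psi^L_n$ and $\psi^R_n$, and whose second component is the quotient
map. Define a right module map
\[
\alpha_n:X_n\to(V\oplus W_{n-1})\ot B,\qquad
x\mapsto\sum_i\psi_{n-1}(x\varphi_i)\ot e_i .
\]
It takes $\theta_n(v)$ to $v\ot1$, so it maps $\theta_n(V)B$ isomorphically
onto $V\ot B$. The module $P:=X_n/\theta_n(V)B$ is projective by (a), and
$P\ot_BD=Y_{n-1}/R_{n-1}$. The map $P\to W_{n-1}\ot B$ induced by $\alpha_n$
is the map $\kappa$ in Lemma \ref{lem:thin}, where $U$ is the image of
$L_{n-1}$. This subspace is thin by (c). Consequently $\alpha_n$ is injective,
with a projective cokernel $Q_n$. Denoting by $q_n$ the quotient map and
choosing a retraction $\pi_n$ of $\alpha_n$, we get an isomorphism of right
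modules
\begin{equation}\label{eq:piq}
(\pi_n,q_n):(V\oplus W_{n-1})\ot B\to X_n\oplus Q_n ,
\end{equation}
which takes $v\ot1$ to $(\theta_n(v),0)$. By Lemma \ref{lem:thin}(2), the map
$w\mapsto q_n(w\ot1)$ is a bijection from $W_{n-1}$ to a thin subspace $U_n$
of $Q_n$.

Symmetrically, the left module map
$x\mapsto\sum_ie_i\ot\psi_n(\varphi_ix)$ has a retraction $\pi'_n$ and a
projective cokernel $Q'_n$. They provide an isomorphism
\[
(\pi'_n,q'_n):B\ot(V\oplus W_n)\to X_n\oplus Q'_n ,
\]
and $w\mapsto q'_n(1\ot w)$ is a bijection from $W_n$ to a thin subspace
$U'_n$ of $Q'_n$.

\underline{The chain $C$ and the maps $\theta^+_n$.}
Put $O_n:=\bigoplus_{m\ne n-1,n}W_m$. The bimodule
\[
M_n:=(B\ot Q_n)\oplus(Q'_n\ot B)\oplus(B\ot O_n\ot B)
\]
is a direct summand of a direct sum of copies of $B\ot B$. As $A$ is ample,
there is a direct sum $C^n$ of copies of $A$ whose $n$-th term contains $M_n$
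as a sub-bimodule, which is a direct summand on both sides. Put
$C:=\bigoplus_nC^n$. Extend $\theta_n$ to a map
$\theta^+_n:V^+\to X_n\oplus M_n$ by
\[
\theta^+_n(w):=
\begin{cases}
\pi_n(w\ot1)+1\ot q_n(w\ot1)&\text{for }w\in W_{n-1},\\
\pi'_n(1\ot w)+q'_n(1\ot w)\ot1&\text{for }w\in W_n,\\
1\ot w\ot1&\text{for }w\in O_n .
\end{cases}
\]

\underline{Condition (a).}
On $(V\oplus W_{n-1})\ot B$, the map $V^+\ot B\to X_n\oplus M_n$ is the
isomorphism \eqref{eq:piq} onto $X_n\oplus(1\ot Q_n)$. Modulo $X_n$, it maps
$W_n\ot B$ isomorphically onto $U'_n\ot B$, and $O_n\ot B$ isomorphically onto
$1\ot O_n\ot B$. Hence it is injective. The same holds for
$B\ot V^+\to X_n\oplus M_n$, and the images are
\begin{align}
\theta^+_n(V^+)B&=X_n\oplus(1\ot Q_n)\oplus(U'_n\ot B)\oplus(1\ot O_n\ot B),
\label{eq:right}\\
B\theta^+_n(V^+)&=X_n\oplus(B\ot U_n)\oplus(Q'_n\ot1)\oplus(B\ot O_n\ot1).
\label{eq:left}
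\end{align}
They are direct summands of $X_n\oplus M_n$, hence of $X_n\oplus C_n$, as a
right and as a left module, respectively. Both contain $X_n$.

\underline{Condition (b).}
By \eqref{eq:left} and \eqref{eq:right},
\begin{equation}\label{eq:LR}
L^+_n=Y_n\oplus K_n,\qquad R^+_n=Y_n\oplus K'_n,
\end{equation}
where $Y_n=Y_n(X)$, $K_n\subseteq Y_n(C^n)$ and $K'_n\subseteq Y_n(C^{n+1})$.
Since $C^n$ and $C^{n+1}$ are different summands of $C$, we have
$L^+_n\cap R^+_n=Y_n$. For $x\in X_{n+1}$, the isomorphism \eqref{eq:piq}
takes $\alpha_{n+1}(x)$ to $(x,0)$. This means that
\[
x=\sum_i\theta^+_{n+1}(\psi_n(x\varphi_i))\,e_i .
\]
Thus the new map $\psi^R_n$ takes $x\varphi$ to
$\sum_i\varphi(e_i)\psi_n(x\varphi_i)=\psi_n(x\varphi)$. So it restricts to
$\psi_n$ on $Y_n$. By symmetry, so does the new map $\psi^L_n$.

\underline{Condition (c).}
By \eqref{eq:LR}, $Y_n(C^n)$ embeds in $Y_n(X\oplus C)/R^+_n$, and the image
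of $L^+_n$ in this quotient is $K_n$. Since $M_n$ is a left direct summand,
$D\ot_BM_n$ is a sub-bimodule of $Y_n(C^n)$. By \eqref{eq:left}, $K_n$ is its
subspace
\[
(D\ot U_n)\oplus((D\ot_BQ'_n)\ot1)\oplus(D\ot O_n\ot1).
\]
This is a direct sum of copies of the thin subspaces $U_n\subseteq Q_n$ and
$k1\subseteq B$, so it is thin. The other half of (c) is symmetric.
\end{proof}

\begin{theorem}\label{thm:frame}
Assume that $B$ has an admissible element. If there is an ample chain over
$B$, then there is an ample chain which possesses a frame.
\end{theorem}

\begin{proof}
The zero vector space is a partial frame of the given ample chain $A$.
Starting from it, apply Lemma \ref{lem:extend} countably many times. Let $X$
be the union of the resulting chains, that is, the direct sum of $A$ and all
the added chains. It is ample. Let $(V,\theta)$ be the union of the partial
frames. The maps \eqref{eq:basis} are injective, because they are so at each
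stage. They are surjective, because each stage is contained in their images at
the next one. Hence $L_n=R_n=Y_n$. Every element of $Y_n$ belongs to
$L_n\cap R_n$ already at some finite stage. So $\psi^L_n=\psi^R_n$, and this
map obeys \eqref{eq:frame}.
\end{proof}

\section{Simple comodule algebras}\label{sec:simple}

The results of the previous two sections combine to the following criterion.

\begin{theorem}\label{thm:criterion}
For a finite dimensional algebra $B$ with an admissible element, consider the
following statements.
\begin{itemize}
\item[(i)] There is an ample chain over $B$.
\item[(ii)] $B$ is $H(B)$-simple.
\item[(iii)] $B$ is an $H$-simple comodule algebra, for some Hopf algebra $H$
with bijective antipode.
\end{itemize}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $B$ is split,
then all three statements are equivalent.
\end{theorem}

\begin{proof}
\underline{(i)$\Rightarrow$(ii)}
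By Theorem \ref{thm:frame}, we may take an ample chain $X$ with a frame
$(V,\theta,\psi)$. Let $I$ be an $H(B)$-costable ideal. By Proposition
\ref{prop:module}, $I\theta_0(V)\subseteq\theta_0(V)I$, and therefore
$IX_0\subseteq X_0I$. The sub-bimodule $B\ot B$ is a right direct summand of
$X_0$, so
\[
I\ot B\subseteq(B\ot B)\cap X_0I=B\ot I .
\]
If $I$ has a non-zero element $a$, then $a\ot1\in B\ot I$ forces $1\in I$.

\underline{(ii)$\Rightarrow$(iii)} This holds by Lemma \ref{lem:H(B)}.

\underline{(iii)$\Rightarrow$(i)}
Let $B$ be split and take the chain $X$ in Proposition
\ref{prop:coaction}(2). Each $x\in X_n$ determines a bimodule map
$\iota_x:B\ot B\to X_n$, $a\ot b\mapsto axb$. Let $T$ be a simple left module
with basis $\{t_j\}$. Suppose that $\sum_ja_j\ot t_j\in B\ot T$ is killed by
all the maps $\iota_x\ot_BT$. Replacing $x$ by $xc$, we get
\[
\sum_ja_jx\ot_Bct_j=0\qquad\text{for all }x\in X_n\text{ and }c\in B .
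\]
Since $B$ is split, the elements $ct_j$ can be prescribed arbitrarily. So each
$a_j$ annihilates $X_n\ot_BT$, and it is zero by Proposition
\ref{prop:coaction}(2). Thus the maps $\iota_x\ot_BT$ are jointly injective.
The same argument applies to simple right modules. By finite dimensionality,
finitely many elements $x_1,\dots,x_m$ suffice for all simple left and right
modules. By Lemma \ref{lem:split} and its mirror image, the resulting bimodule
map $B\ot B\to X_n^{\oplus m}$ is a split monomorphism on both sides. Hence a
direct sum of countably many copies of $X$ is ample.
\end{proof}

Simple comodule algebras give rise to coideal subalgebras in a well-known way.

\begin{lemma}\label{lem:embed}
Let $B$ be an $H$-simple comodule algebra over a Hopf algebra $H$, and let
$\chi$ be a character of $B$. Then $b\mapsto\chi(b_0)b_1$ is an isomorphism of
comodule algebras from $B$ to a right coideal subalgebra of $H$. It identifies
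$\chi$ with the restriction of $\varepsilon$.
\end{lemma}

\begin{proof}
The stated map is a comodule algebra map $B\to H$, whose composite with
$\varepsilon$ is $\chi$. Its kernel is a proper costable ideal, hence zero.
\end{proof}

\section{Ample chains and the Serre functor}\label{sec:serre}

In this section $B$ has finite global dimension. Denote by $\mathcal D$ the
unbounded derived category of $B$-bimodules, and write the derived tensor
product over $B$ as juxtaposition. Let $\omega$ be the bimodule $D$, regarded
as an object of $\mathcal D$. It is invertible, with inverse
$\mathrm{RHom}_B(D,B)$, and tensoring with it is the Serre functor $\nu$ of
the bounded derived category of finite dimensional left modules, see
\cite{Hap} and \cite{Ric}. So the powers $\omega^n$ are defined for all
$n\in\ZZ$, and their underlying complexes of left modules are $\nu^nB$.

\begin{definition}\label{def:pure}
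An algebra $B$ of finite global dimension is {\em Serre-pure} if, for each
$n\in\ZZ$, the cohomology of $\omega^n$ is concentrated in a single degree
$\delta(n)$.
\end{definition}

This is a Morita invariant condition, stronger than Serre-formality in
\cite{CIM}. It is enough to check it for $n\le0$, because
\[
\rH^p(\omega^n)=\Hom_B(B,\nu^nB[p])\cong\Hom_B(\nu^{1-n}B,D[p])
\cong\rH^{-p}(\omega^{1-n})^* .
\]
Here and below, $\Hom_B$ is taken in the derived category of left modules.

\begin{lemma}\label{lem:proj}
Let $K$ be a bimodule. If $\omega K$ has no cohomology in negative degrees,
then $K$ is a projective left module. Symmetrically, if $K\omega$ has no
cohomology in negative degrees, then $K$ is a projective right module.
\end{lemma}

\begin{proof}
Let $p<\infty$ be the flat dimension of the left module $K\ne0$. The functor
$\Tor_p^B(-,K)$ is left exact, and it is non-zero on some simple right module.
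Every simple right module embeds in $D$, so $\Tor_p^B(D,K)\ne0$. By assumption
$p=0$. Flat modules over a finite dimensional algebra are projective.
\end{proof}

We construct a chain by attaching cells which kill unwanted cohomology. This
is a form of the small object argument. It is analogous to Hochster's
construction of big Cohen-Macaulay modules \cite{Hoc}, and to the construction
of weight decompositions in \cite{KN}. Serre-purity is what prevents the
result from collapsing.

\begin{theorem}\label{thm:ample}
There is an ample chain over every Serre-pure algebra.
\end{theorem}

\begin{proof}
Consider the autoequivalences of $\mathcal D$
\[
\Phi_{2n}Z:=\omega^nZ\omega^{-n},\qquad
\Phi_{2n+1}Z:=\omega^{n+1}Z\omega^{-n},
\]
which satisfy
\begin{equation}\label{eq:Phi}
\omega(\Phi_{2n}Z)\cong\Phi_{2n+1}Z\cong(\Phi_{2n+2}Z)\omega .
\end{equation}
Put $G_j:=\Phi_j^{-1}(B\ot B)$. Then morphisms $G_j[-p]\to Z$ are the same as
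elements of $\rH^p(\Phi_jZ)$. Let $\mathcal P$ be the class of objects $Z$ for
which $\rH^p(\Phi_jZ)=0$, for all $j\in\ZZ$ and $p<0$. It is closed under
direct sums, extensions and the shift $[-1]$.

We claim that all $G_i$ belong to $\mathcal P$. The object $\Phi_jG_i$ is a
tensor product over $k$ of the form $\omega^a\ot\omega^b$, with
$a+b\in\{-1,0,1\}$. Its cohomology lies in degree $\delta(a)+\delta(b)$. On
the other hand, the derived tensor product
$\omega^a\omega^b\cong\omega^{a+b}$ has no cohomology above this degree. So,
for all integers $a$ and $b$,
\begin{equation}\label{eq:subadd}
\delta(a)+\delta(b)\ge\delta(a+b).
\end{equation}
Now $\delta(0)=\delta(1)=0$, and \eqref{eq:subadd} applied to the pair
$(-1,1)$ gives $\delta(-1)\ge0$. Thus the claim follows from
\eqref{eq:subadd}.

Put $Z_0:=\bigoplus_iG_i$. Given $Z_r$, let $E_r$ be the direct sum of one
copy of $G_j[-p]$ for each $j\in\ZZ$, each $p\ge1$ and each morphism
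$G_j[-p]\to Z_r$. Complete the tautological morphism to a triangle
\[
E_r\to Z_r\to Z_{r+1}\to E_r[1].
\]
Since $E_r[1]\in\mathcal P$, it follows by induction that all $Z_r$ belong to
$\mathcal P$. The map $\rH^p(\Phi_jZ_r)\to\rH^p(\Phi_jZ_{r+1})$ is zero for
$p\ge1$, by the choice of $E_r$. It is injective for $p=0$, since
$\rH^0(\Phi_jE_r)=0$.

Let $Z$ be the homotopy colimit of the $Z_r$. The functors $\Phi_j$ preserve
direct sums, so $\rH^p(\Phi_jZ)$ is the colimit of the spaces
$\rH^p(\Phi_jZ_r)$. Hence each $\Phi_jZ$ has cohomology in degree zero only,
and the maps
\begin{equation}\label{eq:inj}
\rH^0(\Phi_jG_i)\to\rH^0(\Phi_jZ)
\end{equation}
are injective for all $i$ and $j$. Put $X_n:=\rH^0(\Phi_{2n}Z)$. By
\eqref{eq:Phi} and Lemma \ref{lem:proj}, $X_n$ is projective on both sides,
and \eqref{eq:Phi} equips $(X_n)$ with the structure of a chain.

Finally, let $F$ be the cone of $G_{2n}\to Z$. Both $G_{2n}$ and $Z$ belong to
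$\mathcal P$, and the maps \eqref{eq:inj} are injective. So the long exact
cohomology sequences show that $F\in\mathcal P$. Applying $\Phi_{2n}$, we
obtain an injective bimodule map $B\ot B\to X_n$, with cokernel
$K\cong\Phi_{2n}F$. By \eqref{eq:Phi}, $\omega K\cong\Phi_{2n+1}F$ and
$K\omega\cong\Phi_{2n-1}F$. Then Lemma \ref{lem:proj} implies that $K$ is
projective on both sides. Thus $B\ot B$ is a left and a right direct summand
of $X_n$.
\end{proof}

From Theorem \ref{thm:ample}, Theorem \ref{thm:criterion} and Lemma
\ref{lem:embed} we obtain our main existence result.

\begin{corollary}\label{cor:main}
A Serre-pure algebra $B$ with an admissible element is $H(B)$-simple. For each
character $\chi$, it is isomorphic to a right coideal subalgebra of $H(B)$ on
which the counit restricts to $\chi$.
\end{corollary}

\section{Applications}\label{sec:appli}

Before turning to examples, we record an obstruction. It is valid also when
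the antipode is not bijective.

\begin{lemma}\label{lem:obstruction}
Let $B$ be a right coideal subalgebra of a Hopf algebra $H$, of finite
dimension and of finite global dimension. Let $N$ be a cohomology bimodule of
$\omega^{-m}$, for some $m\ge0$. If the trivial module $k_\varepsilon$ is a
composition factor of the left module $N$, then $N$ is a faithful left module.
\end{lemma}

\begin{proof}
The bimodules $X_n$ in Proposition \ref{prop:coaction}(1) are free on both
sides, and they satisfy $\omega X_n\cong X_{n+1}\omega$. Therefore
$\omega^mX_0\cong X_m\omega^m$, that is,
$X_0\omega^{-m}\cong\omega^{-m}X_m$. Passing to cohomology,
\[
X_0\ot_BN\cong N\ot_BX_m .
\]
As a left module, the right hand side is a direct sum of copies of $N$. The
left hand side has the subquotient $X_0\ot_Bk_\varepsilon$. This is $H$, with
$B$ acting by left multiplication, so it is faithful.
\end{proof}

The {\em canonical involution} $\sigma$ of a simply laced Dynkin diagram is
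its non-trivial automorphism in types $A_n$ with $n\ge2$, $D_n$ with odd $n$,
and $E_6$. It is the identity in the other types.

Let $\Gamma$ be a finite connected quiver without oriented cycles, and let
$B=k\Gamma$. Denote the indecomposable projective and injective left modules
by $P_i$ and $I_i$, and put $\tau:=\nu[-1]$. We use the following facts, see
\cite{Gab}, \cite{Hap} and, for the last one, \cite[Section 3]{HI}.
\begin{itemize}
\item For an indecomposable non-injective module $M$, also $\tau^{-1}M$ is a
module. For an injective module $I$, the object $\nu^{-1}I$ is a projective
module.
\item If $\Gamma$ is not a Dynkin quiver, then $\tau^{-m}B$ is a module for
all $m\ge0$.
\item If $\Gamma$ is a Dynkin quiver, then there are integers $m_i\ge0$ such
that $\tau^{-m}P_i$ is a non-injective module for $0\le m<m_i$, and
$\tau^{-m_i}P_i\cong I_{\sigma(i)}$.
\item The integers $m_i$ are all equal if and only if $\sigma$ preserves the
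orientation of $\Gamma$.
\end{itemize}

\begin{theorem}\label{thm:quiver}
Let $\Gamma$ be a finite connected quiver without oriented cycles, with at
least four vertices. For $B=k\Gamma$, the following statements are equivalent.
\begin{itemize}
\item[(i)] Either $\Gamma$ is not a Dynkin quiver, or it is a Dynkin quiver
whose orientation is preserved by $\sigma$.
\item[(ii)] $B$ is Serre-pure.
\item[(iii)] $B$ is $H(B)$-simple.
\item[(iv)] $B$ is an $H$-simple comodule algebra, for some Hopf algebra $H$.
\item[(v)] $B$ is isomorphic to a right coideal subalgebra of some Hopf
algebra.
\end{itemize}
\end{theorem}

\begin{proof}
\underline{(i)$\Rightarrow$(ii)}
If $\Gamma$ is not Dynkin, then $\nu^{-m}B=(\tau^{-m}B)[-m]$ has cohomology in
a single degree for all $m\ge0$. In the Dynkin case, let $m$ be the common
value of the $m_i$. Then each of $B,\nu^{-1}B,\dots,\nu^{-m}B$ has cohomology
in a single degree, and $\nu^{-m}B[m]\cong D=\nu B$. So every $\nu^nB$ is a
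shift of one of these objects.

\underline{(ii)$\Rightarrow$(iii)}
This follows by Example \ref{ex:adm} and Corollary \ref{cor:main}.

\underline{(iii)$\Rightarrow$(iv)$\Rightarrow$(v)}
The first implication is obvious. For the second one, apply Lemma
\ref{lem:embed} to the character determined by any vertex.

\underline{(v)$\Rightarrow$(i)}
Suppose that (v) holds and (i) fails. Then $\Gamma$ is Dynkin and the $m_i$
are not all equal. Let $m$ be their minimum. Then $T:=\tau^{-m}B$ is a module
of the form $I\oplus T'$, where $I\ne0$ is injective, and $T'\ne0$ has no
injective summand. Hence
\[
\nu^{-m-1}B[m+1]=\tau^{-1}T\cong M\oplus N[1],
\]
for the modules $M:=\tau^{-1}T'$ and $N:=\nu^{-1}I$. Thus $M$ and $N$ underlie
the two non-zero cohomology bimodules of $\omega^{-m-1}$. The object
$\tau^{-1}T$ generates the derived category, so $k_\varepsilon$ is a
composition factor of $M$ or of $N$. By Lemma \ref{lem:obstruction}, one of
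these modules is faithful, and therefore it has every simple module as a
composition factor. We show that this is the case for neither of them.

The space $\Hom_B(M,I)$ is a direct summand of
\[
\Hom_B(\tau^{-1}T,T)\cong\Hom_B(B,\tau B)=\rH^0(D[-1])=0 .
\]
So the simple submodules of $I$ are not composition factors of $M$.

Since $T'\ne0$, there is an indecomposable injective module $I'$ which is not
a summand of $T$. For $p\ne0$ we have
$\rH^p(\tau^mI')\cong\Hom_B(T,I'[p])=0$. So $\tau^mI'$ is an indecomposable
module. It is not projective, as $I'$ is not a summand of $\tau^{-m}B$. Since
$B$ is hereditary, it admits no non-zero map to the projective module
$\tau^mI$. Therefore
\[
\Hom_B(\nu^{-1}I',N)\cong\Hom_B(I',I)\cong\Hom_B(\tau^mI',\tau^mI)=0 .
\]
So the simple quotient of the projective module $\nu^{-1}I'$ is not a
composition factor of $N$. This is the required contradiction.
\end{proof}

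The number of vertices was used only to find an admissible element, in the
implication (ii)$\Rightarrow$(iii). We do not decide this implication for path
algebras without an admissible element, such as that of the Kronecker quiver.
By Example \ref{ex:adm}, it does hold for suitable algebras Morita equivalent
to them.

\begin{example}\label{ex:triangle}
Let $\Gamma$ have the vertices $1,2,3$ and the three arrows $1\to2$, $2\to3$
and $1\to3$. The algebra $B=k\Gamma$ is hereditary, of dimension seven, and it
is not self-injective. It is Serre-pure, since $\Gamma$ is not Dynkin. Let $z$
be the idempotent of the vertex $2$. Any non-zero element of $k1+kz$ can be
multiplied by an arrow, on whichever side is prescribed, to give a non-zero
multiple of that arrow. Hence $z$ is admissible. By Corollary \ref{cor:main},
$B$ is an $H(B)$-simple right coideal subalgebra of $H(B)$. In particular, the
Frobenius property in \cite[Theorems 4.2 and 6.1]{Sk:proj} does not survive
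the omission of weak finiteness, even in the weaker form of self-injectivity.
\end{example}

For a character $\mu$ of $B$, the spaces of left and right {\em
$\mu$-integrals} are defined in \cite{Kas} as
\begin{align*}
L_\mu&:=\{\Lambda\in B\mid b\Lambda=\mu(b)\Lambda\text{ for all }b\in B\},\\
R_\mu&:=\{\Lambda\in B\mid\Lambda b=\mu(b)\Lambda\text{ for all }b\in B\}.
\end{align*}
The questions recalled in the introduction are posed there for left coideal
subalgebras. Since our antipodes are bijective, one can change sides by
passing to the opposite comultiplication.

\begin{corollary}\label{cor:integrals}
Over any field, each of the following properties is held by some finite
dimensional $H$-simple right coideal subalgebra $B$ of a Hopf algebra $H$ with
bijective antipode.
\begin{itemize}
\item[(1)] $\dim B=7$ and $L_\varepsilon=R_\varepsilon=0$.
\item[(2)] $L_\mu=R_\mu=0$ for every character $\mu$ of $B$.
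\item[(3)] $\dim B=2m+1$, $\dim L_\varepsilon=m+1$ and $R_\varepsilon=0$, for
any given $m\ge3$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $L_\mu\cong\Hom_B(k_\mu,B)$. For a hereditary algebra, this space is
zero unless the left module $k_\mu$ is projective. A symmetric statement holds
for $R_\mu$.

(1) Take the algebra in Example \ref{ex:triangle}, and embed it via the
character of the vertex $2$. As this vertex is neither a sink nor a source,
$k_\varepsilon$ is projective on neither side.

(2) Take the algebra Morita equivalent to that in part (1), whose simple
modules at the vertices $1,2,3$ have dimensions $2,1,2$. It is hereditary and
Serre-pure, and it has an admissible element by Example \ref{ex:adm}. So
Corollary \ref{cor:main} applies. Its only character is that of the vertex
$2$, and we conclude as in part (1).

(3) Let $\Gamma$ consist of a central vertex, with idempotent $p$, joined to
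$m$ other vertices by one arrow each. Orient all arrows so that $Bp=kp$ in
$B=k\Gamma$. This quiver is of type $D_4$ for $m=3$, and it is not Dynkin for
$m\ge4$. By Theorem \ref{thm:quiver} and Lemma \ref{lem:embed}, we can embed
$B$ in $H(B)$ via the character of the central vertex. Then
$L_\varepsilon=pB$ has dimension $m+1$. The right module $k_\varepsilon$ has
the projective cover $pB\ne kp$, so it is not projective.
\end{proof}

\begin{example}\label{ex:higher}
An algebra $B$ is {\em $d$-representation infinite} in the sense of \cite{HIO}
if its global dimension is at most $d$, and $\nu^{-m}B[md]$ is a module for
all $m\ge0$. Such an algebra is Serre-pure. Hence it is $H(B)$-simple whenever
its unit is a sum of four non-zero orthogonal idempotents. This applies to the
Beilinson algebra of the projective space $\mathbb P^d$, for every $d\ge3$.
\end{example}

\begin{corollary}\label{cor:gldim}
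Over any field and for any $d\ge1$, there is a Hopf algebra $H$ with bijective
antipode, which has a finite dimensional $H$-simple right coideal subalgebra
of global dimension $d$.
\end{corollary}

\begin{proof}
Let $B$ be the $d$-th tensor power of the path algebra of a quiver of type
$D_4$. Since this path algebra is split of global dimension one, $B$ has
global dimension $d$. The complex $\omega^n$ of $B$ is the tensor product over
$k$ of the complexes $\omega^n$ of the factors. So $B$ is Serre-pure, by
Theorem \ref{thm:quiver}. It has a character, and it has an admissible element
by Example \ref{ex:adm}. The claim follows by Corollary \ref{cor:main}.
\end{proof}

\end{document}
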